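# The genus expansion for Wishart matrices with arbitrary entries: sharp cumulant orders and optimal Berry–Esseen rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Redelmeier's genus expansion shows that the $r$-th joint cumulant of traces of Gaussian compound Wishart matrices is $O(N^{2-r})$. We remove the Gaussian assumption and find the optimal exponent for every $r$. It is governed by the order $q$ of the first nonzero odd cumulant of the entries. The Gaussian exponent survives exactly when $r\le 2q-2$. For skewed entries the optimal order is $N^{-\lfloor r/2\rfloor}$ for all $r\ge3$. The same argument removes the symmetry assumption from the cumulant bound of Bao and Munoz George for Wigner and deterministic matrices, and makes its factorial growth optimal. We deduce central limit theorems with optimal Kolmogorov rates: $N^{-1}$ for compound Wishart matrices and $N^{-1/2}$ for general polynomials.

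## 1. Introduction

### 1.1 Setting

Let $X_\alpha=N^{-1/2}(x^\alpha_{ij})$ be finitely many $N\times N$ random matrices, and put $x_{ij}=(x^\alpha_{ij})_\alpha$. The entries are real or complex and centred. Their laws have moments of all orders and do not depend on $N$. The coordinates of one vector $x_{ij}$ may be dependent. We consider two models.

* **The i.i.d. model.** The vectors $x_{ij}$ are independent and identically distributed.
* **The Wigner model.** We have $x_{ji}=\overline{x_{ij}}$, and the vectors with $i\le j$ are independent. They have one law on the diagonal and one conjugation-invariant law above it.

A *word* of degree $k\ge1$ is an unnormalised trace
$$T=\operatorname{Tr}\big(X_{\alpha_1}^{\varepsilon_1}D_1\cdots X_{\alpha_k}^{\varepsilon_k}D_k\big),$$
where each $X^\varepsilon$ is $X$ or $X^{\mathsf T}$, and the $D_u$ are arbitrary deterministic matrices with $\|D_u\|\le1$.

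A *Wishart word* is a word in the i.i.d. model whose transposes alternate cyclically, as in $\operatorname{Tr}(X^{\mathsf T}D_1XD_2\cdots X^{\mathsf T}D_{2n-1}XD_{2n})$. Rectangular matrices are included: take $N$ to be the larger dimension and absorb coordinate projections into the $D_u$.

We write $\kappa_r$ for joint cumulants. In the i.i.d. model, let $q\in\{3,5,\dots,\infty\}$ be the smallest odd order at which some joint cumulant of the coordinates of $x_{11}$ is nonzero. Symmetric laws have $q=\infty$.

### 1.2 Previous results

For real Gaussian entries, Redelmeier [R] expands $\kappa_r(T_1,\dots,T_r)$ as a sum over connected surfaces. The inequality $\chi\le2$ then gives $\kappa_r=O(N^{2-r})$ and a central limit theorem. This scaling is the basis of higher-order freeness [CMSS]. Collins and Nagatsu [CN] treat cumulants of smooth statistics for Gaussian and Haar ensembles.

The closest non-Gaussian results that I know are the following.

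* **Wigner and deterministic matrices.** A central limit theorem is proved in [MMPS]. For a polynomial of degree $d$ and subexponential entries, Bao and Munoz George [BM] prove
$$|\kappa_r|\le C^r(r!)^{3d}N^{1-r/2}$$
and the Kolmogorov rate $N^{-1/(12d-2)}$. An extra condition on the deterministic matrices improves these to $(r!)^d$ and $N^{-1/(4d-2)}$. They require all odd cumulants of the entries to vanish, and state that weakening this is beyond their techniques.
* **One Wigner matrix.** Mingo and Munoz George [MM] obtain the scaling $N^{2-r}$ for $R$-diagonal off-diagonal entries and a Gaussian diagonal. Erdős and Kolupaiev [EK] treat fixed-order cumulants of resolvent traces. Bao and He [BH] obtain the rates $N^{-1/2+\epsilon}$ or $N^{-1+\epsilon}$ for smooth linear statistics.
* **Covariance matrices.** Munoz George and Tseng [MT] compute the first correction to expected traces of products. Cui, Hu, Bai and Hu [CHBH] prove the rate $N^{-1/2+\epsilon}$ for analytic linear statistics of one sample covariance matrix with Gaussian fourth moment. Chatterjee [C] gives total variation rates when the entries are smooth functions of Gaussians.

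### 1.3 New results

For finite $q$, put $\rho_q(2)=1$. For $\ell\ge3$ put $\rho_3(\ell)=2\ell-1$, and for $q\ge5$ put
$$\rho_q(\ell)=\begin{cases}2q-1,&\ell=3,\\ \tfrac12(q+1)\ell,&\ell\ge4\text{ even},\\ \tfrac12\max\{(q+1)\ell,\ q(\ell+1)\},&\ell\ge5\text{ odd}.\end{cases}$$
Define
$$\lambda_q(r)=\max\{\ell\ge2:\rho_q(\ell)\le r\},\qquad \lambda_\infty(r)=2.$$
Thus $\lambda_3(r)=\max(2,\lceil r/2\rceil)$ and $\lambda_5(r)=\max(2,\lfloor r/3\rfloor)$. For finite $q\ge5$ and large $r$, we have $\lambda_q(r)=\lfloor 2r/(q+1)\rfloor$.

In Theorems 1 and 2, $m$ is the total degree of $T_1,\dots,T_r$. The constant $A$ is such that all joint cumulants of order $p\le m$ of the entries $x_{ij}^\alpha$ have modulus at most $A^p(p-1)!$.

**Theorem 1 (Wishart words).**

(a) For all Wishart words and all $N,r\ge1$,
$$|\kappa_r(T_1,\dots,T_r)|\le A^m\,m!\;N^{\lambda_q(r)-r}.$$

(b) The exponent is optimal for every $q$ and $r$. Precisely, take one real matrix whose entries have cumulants $c_p$, with $c_2>0$, and put $\ell=\lambda_q(r)$. If $q\ge5$, $\ell\ge4$, and $\ell$ is even or larger than $q$, assume also $c_\ell\ne0$. Then there are Wishart words, with degrees independent of $N$, and $c>0$ such that $|\kappa_r(T_1,\dots,T_r)|\ge cN^{\ell-r}$ for all large $N$.

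(c) For one real matrix with any nondegenerate entry law, the bound $\kappa_r=O(N^{2-r})$ holds for all Wishart words if and only if $r\le2q-2$.

The Gaussian scaling can fail even without deterministic matrices. For real $X$ and $W=X^{\mathsf T}X$,
$$\kappa_5(\operatorname{Tr}W^2,\operatorname{Tr}W,\operatorname{Tr}W,\operatorname{Tr}W,\operatorname{Tr}W)=24\,c_3^4\,N^{-2}+O(N^{-3}).\tag{1}$$

**Theorem 2 (arbitrary words).** In both models, for all words, all $N$ and all $r\ge2$,
$$|\kappa_r(T_1,\dots,T_r)|\le(3A)^m\,m!\;N^{1-r/2}.$$

For subexponential entries, one $A$ works for all $m$. Since $(dr)!\le d^{dr}(r!)^d$, a sum $F$ of a fixed number of words of degree at most $d$ then satisfies
$$|\kappa_r(F)|\le C^r(r!)^dN^{1-r/2}\qquad(N\ge1,\ r\ge2).\tag{2}$$
This removes the symmetry assumption of [BM] and replaces $(r!)^{3d}$ by $(r!)^d$. Neither exponent in (2) can be lowered.

**Theorem 3 (Berry–Esseen bounds).** Let $F$ be a real-valued sum of $k$ words of degree at most $d$, with variance $\sigma^2>0$. Put $\delta=N^{-1}$ if they are all Wishart words, and $\delta=N^{-1/2}$ otherwise. For a standard normal variable $Z$,
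$$\sup_{x\in\mathbb R}\Big|\mathbb P\Big(\frac{F-\mathbb EF}{\sigma}\le x\Big)-\mathbb P(Z\le x)\Big|\le\frac{C\delta}{\sigma^2},$$
where $C$ depends only on $k$, $d$ and the entry laws. Both rates are optimal.

Theorem 3 needs no symmetry, smoothness or moment matching of the entries. It concerns polynomial statistics, as [R] and [BM] do, and does not cover the non-polynomial test functions of [BH] and [CHBH].

The main new ingredient is Theorem 5, which replaces $\chi\le2$ when more than two polygon sides may be glued together.

## 2. The exact expansion

### 2.1 Graph sums

Graphs may have loops and multiple edges. A *leaf* of a graph is a two-edge-connected component that is incident with exactly one bridge. For a connected graph $C$, put $L(C)=2$ if $C$ has no bridge. Otherwise let $L(C)$ be its number of leaves. Extend $L$ additively over components.

**Mingo–Speicher theorem [MS].** Attach an $N\times N$ matrix $D_e$ to each edge $e=(v,w)$ of a directed graph $G$, and put
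$$S(G)=\sum_{\iota:V(G)\to[N]}\ \prod_{e=(v,w)}(D_e)_{\iota(v)\iota(w)}.$$
Then $|S(G)|\le N^{L(G)/2}\prod_e\|D_e\|$. For every $G$ and $N$, there are matrices of norm one with $S(G)=N^{L(G)/2}$.

We use three properties of $L$.

* **(L1)** Subdividing an edge or deleting a loop does not change $L$.
* **(L2)** Identifying vertices or adding edges does not increase $L$.
* **(L3)** Every leaf contains a vertex of odd degree. If every component contains such a vertex, then $L$ is at most the number of odd-degree vertices.

Property (L1) is immediate. For (L3), the degrees in a leaf have odd sum, while the degrees in a component have even sum.

For (L2), let $\partial(S)$ be the number of edges leaving a vertex set $S$. We use a formula familiar from edge-connectivity augmentation:
$$L(G)=\max\sum_i\big(2-\partial(S_i)\big),$$
where the maximum is over families of disjoint nonempty vertex sets. The leaves and the bridgeless components attain the value $L(G)$. Conversely, a set with $\partial=0$ contains a whole component, and a set with $\partial=1$ contains one side of a bridge and hence a leaf. This proves the formula, and (L2) follows.

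### 2.2 Diagrams

A *diagram* consists of $r\ge1$ polygons, called faces, with $m$ sides in total, together with:

* a labelling of the two ends of each side by $+$ and $-$;
* a partition $\pi$ of the sides into *blocks* of size at least two.

Faces with one or two sides are allowed. A diagram has two associated graphs.

* The *incidence graph* $H$ has the faces and blocks as vertices. Each side is an edge joining its face to its block. The diagram is *connected* if $H$ is.
* The *corner graph* $G$ has two vertices $b^+,b^-$ for each block $b$. The $\pm$ end of each side in $b$ is assigned to $b^\pm$. Each corner of a face is an edge joining the vertices of the two side-ends that meet there. Thus $\deg b^\pm=|b|$.

For the induction we also allow a face with no sides, which contributes one isolated vertex to $G$.

A diagram is *alternating* if every corner joins two ends with the same label. Then all faces have even length, and $G=G^+\sqcup G^-$ according to the labels.

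Define
$$\Phi=L(G)-m+2r.$$
If $\pi$ is a pairing, then $G$ is a union of cycles, one for each vertex of the glued surface. In that case $\Phi=2\chi$.

Words $T_1,\dots,T_r$ determine polygons, with a side for each random factor and a corner for each $D_u$. The $+$ end of a side carries the row index of $X_\alpha$, and the $-$ end carries its column index. Wishart words give alternating diagrams.

**Proposition 4.** In the i.i.d. model,
$$\kappa_r(T_1,\dots,T_r)=N^{-m/2}\sum_{\pi}\Big(\prod_{b\in\pi}\kappa(x_{11}^{\alpha_u}:u\in b)\Big)S(G_\pi),\tag{3}$$
where $\pi$ runs over the partitions that give connected diagrams. Moreover,
$$N^{-m/2}|S(G_\pi)|\le N^{\Phi/2-r}.\tag{4}$$

*Proof.* Expand the traces in matrix entries. By the Leonov–Shiryaev formula [LS], the joint cumulant of the $r$ products of random entries is
$$\sum_\pi\prod_{b\in\pi}\kappa(x^{\alpha_u}_{i_uj_u}:u\in b),$$
summed over the partitions for which $H$ is connected. Singleton blocks contribute zero. By independence, a block contributes zero unless all its positions $(i_u,j_u)$ agree, and its value then does not depend on the position. Summing over one row index and one column index per block gives $S(G_\pi)$. The Mingo–Speicher theorem gives (4). ∎

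For Gaussian entries only pairings survive, and (3) is Redelmeier's formula. Expansions of this kind are standard; compare [MMPS, BM]. The difficulty is to bound $\Phi$.

## 3. An Euler inequality for diagrams

**Theorem 5.**

(a) Every connected diagram satisfies $\Phi\le\max(4,r+2)$.

(b) A connected alternating diagram whose odd blocks all have size at least $q$ satisfies $\Phi\le2\lambda_q(r)$. For $q=\infty$, the hypothesis means that there are no odd blocks.

*Proof.* We prove both parts together. Let $B(r)$ be the asserted bound. In part (a), set $q=3$. For finite $q$, write $q=2s+1$.

**Step 0: properties of $B$.** We claim that $B(1)=4$ and
$$B(r)\le B(r+1)\le B(r)+2,\qquad B(r_1)+B(r_2)-4\le B(r_1+r_2-1).\tag{5}$$
This is immediate in part (a) and for $q=\infty$. In the other cases it suffices to show that $\rho_q$ is strictly increasing and that
$$\rho_q(\ell_1+\ell_2-2)\le\rho_q(\ell_1)+\rho_q(\ell_2)-1.$$
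The last inequality is trivial if some $\ell_i=2$. For $q=3$, both properties follow from the formula for $\rho_3$. For $q\ge5$, both follow from
$$(s+1)\ell\le\rho_q(\ell)<(s+1)(\ell+1)\qquad(\ell\ge3).$$

Now suppose that the part under consideration is false. Choose a counterexample with $m$ minimal and, subject to that, with the largest number of blocks. A connected diagram with $m=0$ is a single empty face and has $\Phi=4$. So $m>0$, and no face is empty.

**Step 1: no block has size two.** Suppose $b=\{u,v\}$ is a block. Glue $u$ to $v$, matching their labels, and delete them. Write faces as cyclic words in their sides, where an inverse denotes traversal from $-$ to $+$. Up to reversing faces, there are three cases:

1. Two faces $uP$ and $v^{-1}Q$ become one face $PQ$.
2. One face $uPvQ$ becomes one face $PQ^{-1}$.
3. One face $uPv^{-1}Q$ becomes two faces $P$ and $Q$.

In $G$, this suppresses the degree-two vertices $b^\pm$. A cycle consisting only of these vertices becomes the isolated vertex of an empty face. So $L$ is unchanged by (L1). Alternation and the sizes of the other blocks are preserved, and $m$ drops by two. Hence each component of the new diagram satisfies the theorem.

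Let $\Phi'$ be the new value of $\Phi$.

In case 1 the new diagram is connected, and $\Phi=\Phi'\le B(r-1)$.

In case 2 it is connected, and $\Phi=\Phi'-2\le B(r)-2$.

In case 3 we have $\Phi=\Phi'-4$. If the new diagram is connected, then $\Phi\le B(r+1)-4$. Otherwise it has two components, with $r_1+r_2=r+1$ faces, and $\Phi\le B(r_1)+B(r_2)-4$.

By (5), every case gives $\Phi\le B(r)$, a contradiction.

**Step 2: every edge of $H$ at an even block is a bridge.** Otherwise a cycle of $H$ passes through an even block $b$ along two sides $u,v$. By Step 1, $|b|\ge4$. Choose $w\in b\setminus\{u,v\}$, and split $b$ into $\{u,w\}$ and its complement.

Both new blocks are even. The cycle becomes a path between them, so the diagram stays connected. By (L2), $L$ does not decrease. We obtain a counterexample with the same $m$ and more blocks, a contradiction.

**Step 3: every face has at least two sides.** This is automatic in part (b), so consider part (a).

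If $r\le2$, there are no even blocks, because by Step 2 the sides of an even block lie in at least four distinct faces. Then (L3) gives $L\le2|\pi|\le m$, so $\Phi\le2r\le4$. Thus our counterexample has $r\ge3$.

Suppose a face has one side, and delete it. The diagram stays connected, and its blocks have size at least two by Step 1. By (L2), $L$ does not decrease. Hence $\Phi\le\Phi'+1\le B(r-1)+1=r+2$, a contradiction.

**Step 4: every component of $G$ has at least two vertices of odd degree.** Otherwise some component has only even degrees, and it contains a cycle, possibly a loop.

By Step 3, each edge of this cycle is a corner between two distinct sides. It therefore gives a walk block–face–block along two distinct edges of $H$. At a vertex $b^\pm$, the two half-edges of the cycle belong to distinct sides of $b$.

Concatenating gives a closed walk in $H$ without backtracking. By Step 2 it uses only bridges. This is impossible, since the bridges form a forest.

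For $q=\infty$, Step 4 is already a contradiction. Assume from now on that $q$ is finite.

**Step 5: counting components.** Put
$$y=m-2r=\sum_f(|f|-2)\ge0,$$
so that $L=\Phi+y$. Order the faces so that each face after the first shares a block with an earlier one.

The corners of the first face $f$ meet at most $|f|$ components of $G$. Each later face $f$ has a side in a block $b$ already met. The two corners at that side lie in the components of $b^+$ and $b^-$, which have already been met. So this face meets at most $|f|-2$ new components. Writing $\#$ for the number of components, we get
$$\#G\le y+2.\tag{6}$$
In the alternating case, the same argument for each sign gives $\#G^\pm\le1+y/2$.

**Step 6: counting edges.** Call a component of $G$ *small* if it has exactly two vertices, and let $z$ be the number of small components. By Step 4, a small component $C$ has $L(C)=2$ and at least $q=(s+1)L(C)-1$ edges.

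Every other component satisfies
$$|E(C)|\ge(s+1)L(C),\qquad L(C)\le|V(C)|-1.\tag{7}$$

Indeed, if $L(C)=2$, then $C$ has at least three vertices, and its degrees sum to at least $2q+3$.

If $L(C)\ge3$, each leaf contains a vertex of degree at least $2s+1$, by (L3). So each leaf has at least $s$ internal edges, and it also has its own bridge. The tree of two-edge-connected components has a vertex that is not a leaf, which gives the second inequality.

The graph $G$ has $m$ edges. Summing over components gives $m\ge(s+1)L-z$, that is,
$$2r\ge(s+1)\Phi+sy-z.\tag{8}$$

**Step 7: conclusion for $q=3$.** By (6) and (8), $\Phi\le r+1$. This proves (a).

In part (b), $y$ is even. Put $\ell=\lceil\Phi/2\rceil$, so that $\ell\ge3$. To reach a contradiction it suffices to show $r\ge\rho_q(\ell)$.

Let $q=3$. If $\Phi$ is even, then $r\ge\Phi-1=2\ell-1$. If $\Phi$ is odd, then $L$ is odd, so some component is not small and $z\le y+1$. Now (8) gives $2r\ge2\Phi-1$, and hence $r\ge\Phi=2\ell-1$.

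**Step 8: conclusion for $q\ge5$.** Here $s\ge2$. Let $\omega$ be the number of odd blocks. It is even, since $m$ is even. By (L3), $2\omega\ge L\ge2\ell-1+y$. Therefore
$$\omega\ge\ell+y/2,\qquad 2r\ge q\omega-y\ge q\ell+(q-2)y/2.\tag{9}$$
There are four cases.

*Case $y=0$.* All faces are 2-gons, so $G^+$ and $G^-$ are isomorphic and connected. Hence $\Phi=2\ell$, $L(G^\pm)=\ell\ge3$ and $z=0$. By (8), $2r\ge(q+1)\ell$. If $\ell$ is odd, then $\omega\ge\ell+1$, so also $2r\ge q(\ell+1)$. Thus $r\ge\rho_q(\ell)$.

*Case $y\ge2$, $\ell=3$.* By (9), $r\ge2q-1=\rho_q(3)$.

In the two remaining cases we prove
$$sy-z\ge s\qquad\text{and}\qquad2r\ge q(\ell+1).\tag{10}$$
This suffices. With (8), the first inequality gives $2r\ge(q+1)\ell-1$, and hence $2r\ge(q+1)\ell$ by parity.

*Case $y\ge4$, $\ell\ge4$.* By (6), $sy-z\ge(s-1)y-2\ge4s-6\ge s$. By (9), $2r\ge q\ell+2q-4\ge q(\ell+1)$.

*Case $y=2$, $\ell\ge4$.* Each of $G^+$ and $G^-$ has at most two components and at least $\omega\ge5$ vertices. So each has a component that is not small. Hence $z\le2$, and $sy-z\ge2s-2\ge s$.

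By (7), we also have $2\ell+1\le L\le2|\pi|-2$, so $|\pi|\ge\ell+2$. At least $\ell+1$ blocks are odd, and every block has size at least three. Therefore $2r=m-2\ge q(\ell+1)+1$.

This proves (10) and completes the proof. ∎

## 4. Proofs of Theorems 1 and 2

### 4.1 Upper bounds

Counting permutations by their cycles gives $\sum_\pi\prod_{b\in\pi}(|b|-1)!=m!$, where the sum is over all partitions of $m$ elements. So the weights in (3) have total modulus at most $A^mm!$. An odd block of size less than $q$ has weight zero. Theorem 1(a), and Theorem 2 in the i.i.d. model, now follow from (4) and Theorem 5.

In the Wigner model, consider a block $b$ of size $p$. Let $\eta$ run over the $2^{p-1}$ subsets of $b$ that omit its first element. Let $\kappa_b^\eta$ be the joint cumulant of the variables $x_{12}^{\alpha_u}$, $u\in b$, with those in $\eta$ conjugated. Let $I_\eta$ be the indicator that the pairs $(i_u,j_u)$ all agree after those in $\eta$ are reversed. Let $I_0$ be the indicator that all $2p$ indices are equal. Independence and conjugation invariance give
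$$\kappa(x^{\alpha_u}_{i_uj_u}:u\in b)=\sum_\eta\kappa_b^\eta I_\eta+\Big(\kappa(x_{11}^{\alpha_u}:u\in b)-\sum_\eta\kappa_b^\eta\Big)I_0.$$

Insert this into the proof of Proposition 4. A factor $I_\eta$ exchanges the end labels of some sides, which gives another connected diagram. A factor $I_0$ identifies $b^+$ with $b^-$, which does not increase $L$, by (L2). So Theorem 5(a) bounds every graph sum that occurs.

The coefficients for one block have total modulus at most $(2^p+1)A^p(p-1)!\le(3A)^p(p-1)!$. Theorem 2 follows. ∎

### 4.2 Extremal diagrams

For each $\ell$ we construct a connected alternating diagram with $\Phi=2\ell$ and $\rho_q(\ell)$ faces.

* **$\ell=2$.** Take one 2-gon with both sides in one block. Then $L=\Phi=4$. This diagram also serves for $q=\infty$.
* **$q=3$ and $\ell\ge3$, or $\ell=3$.** Take a $(2\ell-2)$-gon. Put each of its sides in a separate block, together with both sides of $s$ new 2-gons. Each component of $G$ is one corner of the large polygon, with $s$ loops at each end. So $L=4\ell-4$, $y=2\ell-4$ and $\Phi=2\ell$. There are $1+(2\ell-2)s=\rho_q(\ell)$ faces.
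* **$q\ge5$ and $\ell\ge4$.** Take a central block and $\ell$ outer blocks. Join each outer block to the centre by a 2-gon, and put both sides of $s$ further 2-gons in each outer block. If $\ell$ is odd and less than $q$, put both sides of $(q-\ell)/2$ further 2-gons in the centre. Each of $G^\pm$ has $\ell$ leaves, and $y=0$. So $\Phi=2\ell$, and there are $\rho_q(\ell)$ faces.

We can add a face without changing $\Phi$. Take a side $u$ and a new alternating 2-gon with sides $v,w$. Replace $u$ by $w$ in its block, and create the block $\{u,v\}$. This only subdivides edges of $G$ and $H$, while $m$ grows by two and $r$ by one. We thus obtain a diagram with $\Phi=2\ell$ for every $r\ge\rho_q(\ell)$. Call its partition $\pi$.

Next we isolate this diagram in (3). Put $n=\lfloor N/|\pi|\rfloor$, and choose disjoint $n\times n$ submatrices $X_b$ of $X$, one for each block $b$. They are independent. Form words by putting $X_b$ or $X_b^{\mathsf T}$ on each side in $b$, and $n\times n$ matrices attaining the Mingo–Speicher bound at the corners. After absorbing coordinate isometries into the deterministic matrices, these are Wishart words in the single matrix $X$.

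Apply (3) to the family $(X_b)$. By independence, only refinements of $\pi$ contribute. Splitting a block of size $2$ or $q$ produces an odd block of size less than $q$, which has weight zero. The only other possible block is a central block of size $\ell$. All its edges in $H$ are bridges, so splitting it disconnects the diagram. Hence exactly one term remains:
$$\kappa_r=N^{-m/2}\,n^{L/2}\prod_{b\in\pi}c_{|b|}.$$
Under the hypotheses of Theorem 1(b), this has exact order $N^{\ell-r}$.

Laws satisfying those hypotheses exist for every $q$ and $\ell$. Indeed, any sufficiently small perturbation of finitely many Gaussian cumulants keeps the Hankel moment matrix positive definite, and so is realised by a finitely supported law. This proves Theorem 1(b).

If $r\le2q-2$, then $\lambda_q(r)=2$. If $r\ge2q-1$, the construction with $\ell=3$ uses only $c_2$ and $c_q$, and gives order $N^{3-r}$. This proves Theorem 1(c). ∎

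**Proof of (1).** Here $m=12$ and $S(G)=N^{\#G}$. By the argument of Step 5, $\#G\le4$, with equality only if the four corners of the square lie in different components. In that case no two sides of the square are linked through blocks and 2-gons. Since there are no singleton blocks, each side must form a block with both sides of one 2-gon. There are $4!$ such partitions, and each contributes $c_3^4N^{4-6}$. ∎

**Optimality of (2).** We have $\kappa_r(\operatorname{Tr}X)=c_rN^{1-r/2}$, so the power of $N$ is optimal. For the factorial, take $N=1$ and a Laplace variable $x$. Then $\mathbb E(x^d)^r=(dr)!$ for even $r$. A cumulant bound $C^r(r!)^{d'}$ with $1\le d'<d$ would give a moment bound of the same form, which is false. For $d=1$, the even cumulants of $x$ are $2(r-1)!$.

## 5. Proof of Theorem 3

We use Stein's method with exchangeable pairs, following ideas of Shao and Zhang [SZ] and Zhang [Z]; see also Döbler [D]. The additional observation is that the required estimates follow from our fourth-cumulant bounds for correlated copies of the matrices.

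Replace $F$ by $F-\mathbb EF$. Let $\xi=(\xi_j)$ list the independent entry vectors. Let $\xi^{(j)}$ be $\xi$ with $\xi_j$ replaced by an independent copy $\xi_j'$, and put
$$\Delta_jf=f(\xi)-f(\xi^{(j)}).$$

A *$t$-resampling* replaces each coordinate by a fresh copy with probability $t$, independently. Write $P_t$ for its Markov operator.

In the Hoeffding decomposition $F=\sum_{p=1}^dF_p$, we have $P_tF_p=(1-t)^pF_p$. Put $g=\sum_pF_p/p$. Then
$$\sum_j\mathbb E[\Delta_jg\mid\xi]=F.\tag{11}$$
By Vandermonde inversion, $g=\sum_{a=1}^d\beta_aP_{t_a}F$, where the $\beta_a$ and $t_a$ depend only on $d$. In particular, $g$ is a polynomial of degree at most $d$.

**Step 1: fourth cumulants.** Let $\eta^1,\dots,\eta^4$ be obtained from $\xi$ by finitely many independent resampling operations. They may coincide with each other or with $\xi$. We claim that
$$|\kappa_4(f_1(\eta^1),\dots,f_4(\eta^4))|\le C\delta^2\qquad\text{for }f_a\in\{F,g\},\tag{12}$$
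uniformly in the resampling parameters.

The vectors $(\eta_j^1,\dots,\eta_j^4)$ again form an i.i.d. or Wigner model. By Hölder's inequality, their cumulants of order at most $4d$ are uniformly bounded. When all $f_a=F$, the claim follows from Theorem 2, or from Theorem 1(a) and the fact that $\lambda_q(4)=2$ for every $q$.

Next, replace any argument $P_tF(\eta^a)$ by $F(\tilde\eta^a)$, where $\tilde\eta^a$ is a $t$-resampling of $\eta^a$, performed independently for each $a$. This preserves the expected product of every subset of the four arguments, so it preserves their joint cumulant. Multilinearity now gives (12).

**Step 2: increments.** For $f\in\{F,g\}$, we claim that
$$\sum_j\mathbb E(\Delta_jf)^4\le C\delta^2.\tag{13}$$

Let $\eta$ be a $t$-resampling of $\xi$, and put $Y=f(\xi)-f(\eta)$. The function
$$\varphi(t)=\kappa_4(Y)=\mathbb EY^4-3(\mathbb EY^2)^2$$
is a polynomial in $t$ of degree at most $4d$. By (12), it is bounded by $C\delta^2$ on $[0,1]$. Lagrange interpolation gives $|\varphi'(0)|\le C\delta^2$.

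For fixed $N$, the resampled set equals $\{j\}$ with probability $t+O(t^2)$. It has more than one element with probability $O(t^2)$. Hence $\varphi'(0)=\sum_j\mathbb E(\Delta_jf)^4$, which proves (13).

**Step 3: the conditional covariance.** Put
$$\Gamma=\tfrac12\sum_j\mathbb E[\Delta_jF\,\Delta_jg\mid\xi].$$
By (11) and exchangeability, $\mathbb E\Gamma=\sigma^2$. We claim that
$$\|\Gamma-\sigma^2\|_2\le C\delta.\tag{14}$$

The random variable $R_t=P_t(Fg)-(P_tF)(P_tg)$ is a polynomial in $t$ of degree at most $2d$. Expanding at $t=0$ as in Step 2 gives $R_0'=2\Gamma$.

Take four conditionally independent $t$-resamplings $\eta^a$ of $\xi$, and set
$$Y_1=F(\eta^1)-F(\eta^2),\qquad Y_2=g(\eta^1)-g(\eta^2),$$
$$Y_3=F(\eta^3)-F(\eta^4),\qquad Y_4=g(\eta^3)-g(\eta^4).$$
Given $\xi$, the pairs $(Y_1,Y_2)$ and $(Y_3,Y_4)$ are independent and centred, and each has covariance $2R_t$. Therefore
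$$\kappa_4(Y_1,Y_2,Y_3,Y_4)=4\operatorname{Var}R_t.$$
By (12), $\|R_t-\mathbb ER_t\|_2\le C\delta$ on $[0,1]$. Lagrange interpolation gives (14).

**Step 4: the remainder.** We use the standard inequality $\|P\|_8\le C\|P\|_2$ for polynomials of degree at most $d$ in the independent coordinates $\zeta=(\xi,\xi')$.

To recall its proof, choose for each coordinate law an orthonormal basis $1,h_1,\dots,h_n$ of the polynomials of degree at most $d$. Let $\mathcal V_p$ be the span of the products of at most $p$ functions $h_a$ of distinct coordinates. For $P\in\mathcal V_p$, the martingale differences are $\sum_ah_a(\zeta_j)P_{j,a}$, where $P_{j,a}\in\mathcal V_{p-1}$ depends on earlier coordinates. Burkholder's inequality and induction on $p$ give
$$\|P-\mathbb EP\|_8^2\le C\sum_{j,a}\|P_{j,a}\|_8^2\le C'\sum_{j,a}\|P_{j,a}\|_2^2=C'\operatorname{Var}P.$$

Now put $\epsilon_j=\|\Delta_jg\|_2$ and
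$$Q_j=\tfrac12\big(\epsilon_j+(\Delta_jg)^2/\epsilon_j\big)\ge|\Delta_jg|,\qquad U_j=\mathbb E[Q_j\Delta_jF\mid\xi],$$
with $Q_j=0$ if $\epsilon_j=0$. The moment inequality gives $\|Q_j\|_4\le C\epsilon_j$. Hence
$$\|U_j\|_2\le C\|\Delta_jg\|_4\|\Delta_jF\|_4.$$

The product $Q_j\Delta_jF$ changes sign when $\xi_j$ and $\xi_j'$ are exchanged. So $U_j$ has mean zero in the coordinate $\xi_j$. It is also a polynomial of degree at most $3d$. Its Hoeffding component $U_{j,I}$ therefore vanishes unless $j\in I$ and $|I|\le3d$. By orthogonality, Cauchy–Schwarz and (13),
$$\Big\|\sum_jU_j\Big\|_2^2=\sum_I\Big\|\sum_{j\in I}U_{j,I}\Big\|_2^2\le3d\sum_j\|U_j\|_2^2\le C\delta^2.\tag{15}$$

**Step 5: Stein's equation.** Fix $x$, and let $h$ be the bounded solution of
$$h'(w)-wh(w)=\mathbf 1_{w\le x}-\mathbb P(Z\le x).$$
By [CGS, Lemma 2.3], $|h'|\le1$, $|wh(w)|\le1$, and $wh(w)$ is increasing. So $\psi(w)=wh(w)+\mathbf 1_{w>x}$ is increasing, $|\psi|\le2$, and $|h'(v)-h'(w)|\le|\psi(v)-\psi(w)|$.

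Put $V=F(\xi)/\sigma$ and $V_j=F(\xi^{(j)})/\sigma$. Then
$$|h(V)-h(V_j)-(V-V_j)h'(V)|\le(V-V_j)\big(\psi(V)-\psi(V_j)\big).$$
By (11) and exchangeability,
$$\mathbb E[Vh(V)]=\frac1{2\sigma}\sum_j\mathbb E\big[\Delta_jg\,(h(V)-h(V_j))\big].$$
Combining these, and using exchangeability once more,
$$\Big|\mathbb E[Vh(V)]-\frac{\mathbb E[\Gamma h'(V)]}{\sigma^2}\Big|\le\frac1{2\sigma^2}\sum_j\mathbb E\big[Q_j\Delta_jF\,(\psi(V)-\psi(V_j))\big]=\frac1{\sigma^2}\mathbb E\Big[\psi(V)\sum_jU_j\Big].$$
Stein's equation, (14) and (15) now give
$$|\mathbb P(V\le x)-\mathbb P(Z\le x)|\le\frac{\|\Gamma-\sigma^2\|_2+2\|\sum_jU_j\|_2}{\sigma^2}\le\frac{C\delta}{\sigma^2}.$$

**Optimality.** Let the entries take the values $0,\sqrt2,-\sqrt2$ with probabilities $\frac12,\frac14,\frac14$. Then $\operatorname{Tr}X^{\mathsf T}X$ has the law of $\frac2N\operatorname{Bin}(N^2,\frac12)$. It has variance one and an atom of mass at least $c/N$, so its Kolmogorov distance from any normal law is at least $c/(2N)$.

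For sign entries in either model, $\operatorname{Tr}X$ has variance one and an atom of mass at least $cN^{-1/2}$. ∎
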